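\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\sB{{\mathsf B}}
\def\tX{{\widetilde X}}
\def\QR{\mathsf{QR}}
\def\II{\mathrm{II}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nar}[theorem]{Notation and Remarks}
\newtheorem{problem}[theorem]{Problem}

\title{Rank 3 quadratic generators of adjoint embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

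\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$ with
canonical bundle $K$. Let $H$ be very ample and $P$ nef, with
$(X,H)\neq(\P^n,\cO(1))$. We prove that the embeddings of $X$ by
$3K+(3n+2)H+P$ and by $2K+bH$, $b\ge 2n+2$, have ideals generated by
quadrics of rank $3$. The same holds for $K+(n+2)H+P$ on surfaces and on
threefolds not of general type. This extends the theorem of Han, Lee,
Moon and Park on Veronese embeddings and improves the bound
$3K+(3n+6)H+P$ of Agostini and Park. The coefficients of $H$ are optimal,
and we show that those of $K$ are optimal too. For every $b\ge1$, rank $3$
generation can fail for $K+bH$ in each dimension $n\ge4$, and for
$2K+bH+P$, with $P$ torsion, in each dimension $n\ge18$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The equations of a projective variety become simpler as the
embedding line bundle becomes more positive. Mumford \cite{Mu} showed that
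high Veronese re-embeddings are cut out by quadrics of rank at most $4$.
Sidman and Smith \cite{SS} showed that such quadrics generate the ideal of
every sufficiently ample embedding of a connected scheme. An integral
nondegenerate variety lies on no quadric of rank less than $3$, so
generation in rank $3$ is the strongest statement of this kind. This paper
is about how much positivity it requires.

We work over $\C$ and write tensor products of line bundles additively.
For a very ample line bundle $L$ on $X$, let $I(X,L)$ be the homogeneous
ideal of $X\subset\P H^0(X,L)$. As in \cite{HLMP}, $L$ satisfies
\textit{property $\QR(3)$} if $I(X,L)$ is generated by quadrics of rank at
most $3$.

Han, Lee, Moon and Park \cite[Theorems 1.1 and 1.3]{HLMP} proved that
$\cO_{\P^n}(d)$ satisfies $\QR(3)$. They deduced $\QR(3)$ for $dH$
whenever $X\subset\P H^0(X,H)$ is $j$-normal for all $j\ge d$ and its
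ideal is generated in degrees $\le d$. They conjectured that every
sufficiently ample line bundle satisfies $\QR(3)$. Veronese embeddings in
characteristic $3$ were later treated in \cite{LPS}, and curves of degree
at least $4g+4$ in \cite{P1}. Agostini and J.~Park \cite[Theorem E]{AP}
proved the conjecture. For $X$ smooth of dimension $n$, with canonical
bundle $K$, they obtained the effective statement that
\[
3K+(3n+6)H+P
\]
satisfies $\QR(3)$ when $H$ is very ample and $P$ is nef. If one asks only
for generation by quadrics, then $K+(n+2)H+P$ is enough, by Ein and
Lazarsfeld \cite{EL}. On $(\P^n,\cO(1))$ these last bundles give exactly
the Veronese embeddings. It is therefore natural to ask whether they
satisfy $\QR(3)$ on every $X$ and, if not, what the correct bound is.\\

We first prove a bound valid in all dimensions.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\ge1$ and $H$ a very
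ample line bundle, with $(X,H)\ne(\P^n,\cO(1))$. Then property $\QR(3)$
holds for
\begin{enumerate}
\item $3K+(3n+2)H+P$, for every nef line bundle $P$;
\item $2K+bH$, for every $b\ge 2n+2$.
\end{enumerate}
In particular, it holds for $aK+bH$ whenever $a\ge2$ and $b\ge an+2$.
\end{theorem}

The proof is in \S\ref{sec:triple}. It starts from the bundle
$2K+(2n+2)H$, for which the statement follows by combining \cite{EL} and
\cite{HLMP}. We show that rank $3$ generation survives the addition of $H$
or of $K+nH+P$, although the latter need not be ample.\\

In low dimension, and in low codimension, the Ein--Lazarsfeld bound is
already enough.

\begin{theorem}\label{thm:low}
Let $(X,H)$ be as in Theorem \ref{thm:main} and let $P$ be nef. Then
$K+(n+2)H+P$ satisfies property $\QR(3)$ in each of the following cases:
\begin{enumerate}
\item $n\le2$;
\item $n=3$ and $X$ is not of general type;
\item $X\subset\P H^0(X,H)$ has codimension at most $2$.
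\end{enumerate}
\end{theorem}

This is derived in \S\ref{sec:low} from a cohomological criterion. In
neither theorem can the coefficient of $H$ be lowered. Indeed, on a smooth
quadric of dimension $n\ge2$ we have $aK+(an+1)H=H$, and $I(X,H)$ is
generated by one quadric of rank $n+2$.\\

Our last theorem shows that the coefficients of $K$ in Theorem
\ref{thm:main} cannot be lowered either, however large a multiple of $H$
is allowed in return. In particular, the question above has a negative
answer in every dimension $n\ge4$.

\begin{theorem}\label{thm:fail}
Let $b$ be any positive integer.
\begin{enumerate}
\item For every $n\ge4$ there are a smooth projective $n$-fold $X$ and a
very ample $H$ such that $K+bH$ fails to satisfy $\QR(3)$.
\item For every $n\ge18$ there are a smooth projective $n$-fold $X$, a
very ample $H$ and a torsion line bundle $P$ such that $2K+bH+P$ fails to
satisfy $\QR(3)$.
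\end{enumerate}
In these examples $K$ is ample, and the line bundle in question is very
ample with ideal generated by quadrics.
\end{theorem}

The proof occupies \S\ref{sec:fail}. A quadric of rank $3$ in $I(X,L)$
comes from a decomposition $L=2A+B$ into effective classes. We construct
$X$ as a free quotient of a determinantal subvariety of an abelian
variety, with the group chosen so that very few line bundles descend. The
quadrics coming from the remaining decompositions then have second
fundamental forms in a proper subspace.

Our arguments build on two earlier ideas. The use of inexact linear
complexes together with Le Potier--Sommese vanishing is due to Ein and
Lazarsfeld \cite{EL}. The passage to rank $3$ through two successive
multiplications by alternating tensors, used in \S\ref{sec:low}, follows
Agostini and Park \cite{AP}.

Section \ref{sec:complex} contains the homological preparation for
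\S\ref{sec:low} and \S\ref{sec:triple}. Section \ref{sec:fail} is
independent of those two sections. The cases that remain open are listed
in \S\ref{sec:open}.

\section{Linear complexes of adjoint bundles}\label{sec:complex}

\noindent Here we prove a vanishing theorem for kernel bundles. Until the
end of \S\ref{sec:triple}, $(X,H)$ is as in Theorem \ref{thm:main}.

\begin{nar}\label{nar:basic}
Put $V=H^0(X,H)$, $S=\operatorname{Sym}V$ and
$\cG(j)=\cG\otimes H^{\otimes j}$. Let $c\ge1$ be the codimension of $X$
in $\P V=\P^{n+c}$, and let $\cN$ be its normal bundle.

\smallskip\noindent (1) We say that $B$ is of \textit{adjoint type} if
$B=K+nH+P$ with $P$ nef. The bundle $\cN(-1)$ is globally generated, with
determinant $K+(n+1)H$. Hence
\begin{equation}\label{eq:tor}
\wedge^i\cN^*\otimes B\;\cong\;\wedge^{c-i}(\cN(-1))\otimes P(-i-1).
\end{equation}

\smallskip\noindent (2) For a globally generated line bundle $B$, let
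$M_B$ be the kernel of $H^0(B)\otimes\cO_X\to B$.

\smallskip\noindent (3) Let $\cdots\to F_2\to F_1\to\cG$ be a complex of
sheaves whose last map is onto, and let $\cH_i$ be its homology at $F_i$.
If
\[
H^{p+i-1}(F_i)=H^{p+i}(\cH_i)=0\quad\text{for all } i\ge1,
\]
then $H^p(\cG)=0$. If these conditions hold for $p=0$, except possibly the
one on $F_1$, then $H^0(F_1)\to H^0(\cG)$ is onto. Both statements follow
by breaking the complex into short exact sequences.

\smallskip\noindent (4) (\textit{Le Potier--Sommese vanishing}; see
\cite[\S1]{EL}, \cite[\S7.3]{La}.) If $E_j$ are globally generated bundles
of ranks $e_j$ and $A$ is an ample line bundle, then
$H^p(K\otimes A\otimes\bigotimes_j\wedge^{a_j}E_j)=0$ for
$p>\sum_j(e_j-a_j)$.

\smallskip\noindent (5) (\cite[Theorem 1 and \S3]{EL}.) The bundles
$K+(n+2)H+P$ with $P$ nef, and also $K+(n+1)H$, satisfy condition
$\mathrm N_1$. That is, they define projectively normal embeddings whose
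ideals are generated by quadrics.

\smallskip\noindent (6) Let $\Delta\subset X\times X$ be the diagonal, and
put $\cR(L)=H^0(\mathcal I_\Delta\otimes L\boxtimes L)$. Under the
exchange of the factors, the symmetric part of $\cR(L)$ is $I(X,L)_2$ and
the antisymmetric part is $\wedge^2H^0(L)$. A dot will denote
multiplication of spaces of sections on $X\times X$.

For $h\in H^0(B)$, multiplication by $h\otimes h$ is induced by the linear
map $h\colon H^0(L)\to H^0(L+B)$, so it does not raise the rank of a
quadric. The tensors $h\otimes h$ span $S^2H^0(B)$. Hence, if
$Q\subset I(X,L)_2$ is spanned by quadrics of rank $\le3$, then so is
$Q\cdot S^2H^0(B)$.
\end{nar}

The goal of this section is the following statement. Ein and Lazarsfeld
prove vanishing of this kind for the kernel bundle of $K+dH+P$ with
$d\ge n+1$. We need the boundary value $d=n$.

\begin{theorem}\label{thm:van}
Let each of $B_1,\dots,B_q$ be either $H$ or of adjoint type, and let
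$P_0$ be nef and not numerically trivial. Then
\[
H^1\big(M_{B_1}\otimes\cdots\otimes M_{B_q}\otimes K\otimes P_0(f)\big)=0
\quad\text{for } f\ge n+q-1 .
\]
\end{theorem}

These kernel bundles are defined because of the next lemma.

\begin{lemma}\label{lem:linear}
Let $B=K+nH+P$ be of adjoint type and $\sB=\bigoplus_{j\ge0}H^0(B(j))$.
\begin{enumerate}
\item The $S$-module $\sB$ is generated in degree $0$, so $B$ is globally
generated. Its relations are generated by linear ones, unless $c=1$ and
$P=\cO_X$.
\item There is a complex $\cdots\to F_2\to F_1\to M_B$ on $X$ whose last
map is onto, such that $F_i$ is a sum of copies of $\cO_X(-i)$ and the
homology at $F_i$ is either $\wedge^i\cN^*\otimes B$ or $0$. The map
$F_1\to M_B$ is given by the linear relations of $\sB$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute the Betti numbers of $\sB$ by Green's duality argument
\cite{Gr}. Let $q\ge1$. Kodaira vanishing and the sequences
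\[
0\to\wedge^{j+1}M_H\to\wedge^{j+1}V\otimes\cO_X\to(\wedge^jM_H)(1)\to0
\]
give
\[
\Tor_i^S(\sB,\C)_{i+q}\cong H^1\big(\wedge^{i+1}M_H\otimes B(q-1)\big)
\cong H^n\big(\wedge^{i+n}M_H\otimes K\otimes P(q)\big).
\]
The last space is dual to $H^0(\wedge^{c-i}M_H\otimes P^{-1}(1-q))$. Now
$\wedge^jM_H$ is a subbundle of a trivial bundle, and it has no sections
for $j>0$. Also, a nef line bundle whose inverse has a section is trivial.
So this space vanishes unless $P=\cO_X$, $q=1$ and $i=c$, in which case it
has dimension one. This proves (1).

Let $G_\bullet$ be the minimal free resolution of $\sB$. Its restriction
$G_\bullet|_X$ has homology
$\mathcal Tor_i^{\P V}(B,\cO_X)=\wedge^i\cN^*\otimes B$. If $P\ne\cO_X$,
then $G_\bullet$ is linear and (2) follows.

Let $P=\cO_X$. Then $G_\bullet$ is linear apart from one summand $S(-c-1)$
of $G_c$. Since $G_{c+1}$ is generated in degree $c+1$, minimality shows
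that the projection $\pi\colon G_c\to S(-c-1)$ is a cocycle and not a
coboundary. The module $\Ext_S^c(\sB,S)$ has no nonzero submodule of
finite length, because up to a shift it is
$\operatorname{Hom}(\sB,S/\mathfrak a)$ for a complete intersection
$\mathfrak a\subset I(X,H)$ of height $c$. So $\pi$ defines a nonzero
section of
\[
\mathcal Ext^c(B,\cO_{\P V}(-c-1))=\det\cN\otimes B^{-1}(-c-1)=\cO_X,
\]
and this section vanishes nowhere. The pairing of
$\mathcal Ext^c(B,\cO_{\P V})$ with $\mathcal Tor_c(B,\cO_X)$ is perfect,
as one sees on a local Koszul resolution. Thus $\pi$ maps the $c$th
homology of $G_\bullet|_X$ isomorphically onto $\cO_X(-c-1)$. The
subcomplex $F_\bullet=\ker\pi$ of $G_\bullet|_X$ is therefore linear and
exact at $F_c$, and elsewhere it has the homology of $G_\bullet|_X$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:van}.}
Let $T=\bigotimes_{j=1}^s\wedge^{c-i_j}(\cN(-1))$, where $s\ge0$ and
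$1\le i_j\le c$. We show by induction on $q$, for all $T$ and $P_0$, that
\[
H^p\big(M_{B_1}\otimes\cdots\otimes M_{B_q}\otimes T\otimes K\otimes P_0(f)\big)=0
\quad\text{if } p>\textstyle\sum i_j \text{ and } f+p\ge n+q .
\]
Let $q=0$. For $p<n$ we have $f\ge1$, and \ref{nar:basic}(4) applies. For
$p=n$ we have $f\ge0$, and the dual space $H^0(T^*\otimes P_0^{-1}(-f))$
vanishes because $T^*$ is a subbundle of a trivial bundle.

For $q\ge1$, apply \ref{nar:basic}(3) to the complex of Lemma
\ref{lem:linear} for $M_{B_q}$, tensored with the other factors. If
$B_q=H$, use instead the exact Koszul complex with terms
$\wedge^{i+1}V\otimes\cO_X(-i)$. The term $F_i$ replaces $(p,f)$ by
$(p+i-1,f-i)$. By \eqref{eq:tor}, the homology at $F_i$ replaces $(p,f)$
by $(p+i,f-i-1)$, adds a factor of index $i$ to $T$, and adds a nef bundle
to $P_0$. In both cases $f+p$ drops by one and the inequality
$p>\sum i_j$ is preserved. So the induction hypothesis applies. \qed

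\section{Adjoint embeddings in low dimension}\label{sec:low}

\noindent Theorem \ref{thm:low} will follow from a criterion in terms of
symmetric differentials.

\begin{theorem}\label{thm:crit}
Let $P$ be nef, and suppose that
\begin{equation}\label{eq:crit}
H^p\big(S^j\Omega_X\otimes P^{-2}(-l)\big)=0
\quad\text{for } l\ge1,\quad 2\le j\le c-1,\quad p+j<n .
\end{equation}
Then $K+(n+2)H+P$ satisfies property $\QR(3)$.
\end{theorem}

\begin{lemma}\label{lem:mult}
Let $B=K+nH+P$ be of adjoint type. Assume \eqref{eq:crit}, and assume that
$c\ge2$ or $P\ne\cO_X$. Then $\cR(B+H)=\wedge^2V\cdot H^0(B\boxtimes B)$.
\end{lemma}

\begin{proof}
Put $U=H^0(B)$. By Lemma \ref{lem:linear}, $\sB$ is presented by a space
$R\subset V\otimes U$ of linear relations. The two spaces
\[
\frac{\sB_1\otimes\sB_1}{\wedge^2V\cdot(U\otimes U)}
\qquad\text{and}\qquad
\operatorname{coker}(R\otimes\sB_1\to U\otimes\sB_2)
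\]
are both the quotient of $S^2V\otimes U\otimes U$ by the two copies of
$R\otimes V\otimes U$. We must show that this quotient injects into
$H^0(2B+2H)$. By the second description, this means that
\[
H^0(F_1\otimes B(2))\longrightarrow H^0(M_B\otimes B(2))
\]
is onto. We use \ref{nar:basic}(3). Kodaira vanishing gives
$H^{i-1}(B(2-i))=0$ for $i\ge2$. It remains to prove that
$H^i(\wedge^i\cN^*\otimes B^{\otimes2}(2))=0$ for $1\le i\le\min(n,c)$. By
\eqref{eq:tor}, this space is dual to
\begin{equation}\label{eq:dual}
H^{n-i}\big(\wedge^{c-i}(\cN^*(1))\otimes P^{-2}(i-n-1)\big).
\end{equation}

Let $E$ be the bundle of $1$-jets of $H$. It fits into exact sequences
\[
0\to\cN^*(1)\to V\otimes\cO_X\to E\to0,\qquad
0\to\Omega_X(1)\to E\to\cO_X(1)\to0 .
\]
The first gives a right resolution of $\wedge^{c-i}(\cN^*(1))$ with terms
$\wedge^{c-i-t}V\otimes S^tE$, for $0\le t\le c-i$. The second filters
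$S^tE$ with quotients $(S^j\Omega_X)(t)$, for $0\le j\le t$. So
\eqref{eq:dual} vanishes provided that
\[
H^p\big(S^j\Omega_X\otimes P^{-2}(-p-1)\big)=0
\quad\text{for } p=n-i-t\ge0,\quad j\le t\le c-i .
\]
Here $p+j<n$ and $j\le c-1$. For $j\le1$ this is the
Kodaira--Akizuki--Nakano theorem, and for $j\ge2$ it is \eqref{eq:crit}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:crit}.}
Put $B=K+nH+P$ and $L=B+2H$. If $c=1$ and $P=\cO_X$, then $X$ is a
hypersurface of some degree $d$ and $L=dH$, so \cite[Theorem 1.3]{HLMP}
applies. Otherwise Lemma \ref{lem:mult} applies to both $B+H$ and $B$.
Taking the symmetric part in the first case and the antisymmetric part in
the second, we get
\[
I(X,L)_2=\wedge^2V\cdot\wedge^2H^0(B+H)
=\wedge^2V\cdot\wedge^2V\cdot S^2H^0(B).
\]
The space $\wedge^2V\cdot\wedge^2V$ is the restriction to $X\times X$ of
$I(\P V,\cO(2))_2$, the space of $2$-minors of a generic symmetric matrix.
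The latter is spanned by quadrics of rank $3$ by
\cite[Theorem 1.1]{HLMP}. We conclude by \ref{nar:basic}(5) and (6).
\qed\\

\noindent{\bf Proof of Theorem \ref{thm:low}.}
Condition \eqref{eq:crit} is empty if $n\le2$ or $c\le2$. If $n=3$, it can
fail only if $S^2\Omega_X$ contains an ample invertible subsheaf. By
Campana and P\u aun \cite{CP}, a smooth projective variety is of general
type as soon as a tensor power of its cotangent bundle contains a big
invertible subsheaf. \qed

\begin{corollary}\label{cor:three}
If $n\le3$, then $2K+(2n+2)H+P$ satisfies $\QR(3)$ for every nef $P$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:crit} to the nef bundle $K+nH+P$. Only $n=3$
needs an argument. There $\Omega_X(1)\subset E=\wedge^3E^*\otimes K(4)$,
and $E$ is globally generated. So $S^2\Omega_X$ embeds in a sum of copies
of $2K+6H$, which gives \eqref{eq:crit}.
\end{proof}

\section{Double and triple adjoint embeddings}\label{sec:triple}

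\noindent The following proposition transports quadrics from one embedding
to another without raising their rank.

\begin{proposition}\label{prop:add}
Let $L=K+(n+2)H+P_0$, with $P_0$ nef and not numerically trivial. Let $B$
be either $H$ or of adjoint type. Then
\[
I(X,L+B)_2=I(X,L)_2\cdot S^2H^0(B).
\]
Hence, if $L$ satisfies property $\QR(3)$, then so does $L+B$.
\end{proposition}

\begin{proof}
Put $U=H^0(B)$. Evaluating in one variable at a time gives surjections
\[
S^2U\otimes\cO_{X\times X}\longrightarrow U\otimes(B\boxtimes\cO_X)
\longrightarrow B\boxtimes B,
\]
with kernels $S^2M_B\boxtimes\cO_X$ and $B\boxtimes M_B$. Tensor them with
$\mathcal I_\Delta\otimes L\boxtimes L$.

If $L'$ is a globally generated line bundle without higher cohomology and
$\cG$ is a vector bundle, then pushing forward to one factor gives
\[
H^1(\mathcal I_\Delta\otimes\cG\boxtimes L')=H^1(\cG\otimes M_{L'}).
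\]
So the first cohomology groups of the two twisted kernels are
\[
H^1(S^2M_B\otimes M_L\otimes L)\qquad\text{and}\qquad
H^1(M_B\otimes M_{L+B}\otimes L).
\]
Since $L$ and $L+B$ are of adjoint type, both vanish by Theorem
\ref{thm:van}. Therefore $\cR(L+B)=\cR(L)\cdot S^2U$, and we take
symmetric parts. The last assertion follows from \ref{nar:basic}(5) and
(6).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
The bundle $P_0=K+nH$ is globally generated by Lemma \ref{lem:linear}. If
it is numerically trivial, then a smooth curve section of $X$ has degree
$2$ by adjunction, so $X$ is a quadric. The bundles in the theorem are
then of the form $K+(n+2)H+(\text{nef})$, and Theorem \ref{thm:low}(3)
applies.

Assume that $P_0$ is not numerically trivial. The bundle $K+(n+1)H$
satisfies $\mathrm N_1$. By \cite[Theorem 1.3]{HLMP}, its double
\[
2K+(2n+2)H=K+(n+2)H+P_0
\]
satisfies $\QR(3)$. One application of Proposition \ref{prop:add} with
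$B=K+nH+P$ gives (1), and repeated application with $B=H$ gives (2). For
$a\ge3$, the last assertion is (1) with $P=(a-3)P_0+(b-an-2)H$. \qed\\

As an application, the hypotheses on normality and on the degrees of
generators in \cite[Theorem 1.3]{HLMP} can sometimes be replaced by a
bound in terms of the dimension.

\begin{corollary}
If $-K$ is nef, then $dH$ satisfies $\QR(3)$ for all $d\ge3n+2$. If $2K$
is trivial, then $d\ge2n+2$ suffices.
\end{corollary}

\begin{proof}
Take $P=-3K+(d-3n-2)H$ in Theorem \ref{thm:main}(1), or $b=d$ in (2).
\end{proof}

\section{Adjoint embeddings without property $\QR(3)$}\label{sec:fail}

\noindent We prove both parts of Theorem \ref{thm:fail} by one
construction. Let $a\in\{1,2\}$ be the coefficient of $K$, so that
$n\ge4$ if $a=1$ and $n\ge18$ if $a=2$. Numerical equivalence is denoted
by $\equiv$.

\begin{nar}\label{nar:data}
Put $m=6(n+3)b$. Put $e=n$ if $a=1$, and $e=2n+3$ if $a=2$. Let $u$ be an
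odd integer which is sufficiently large in terms of $n$ and $b$. Let $v=1$
if $a=1$, and let $v>eu$ be a prime if $a=2$. Put $N=eu^2v$.

\smallskip\noindent (1) (\textit{The ambient variety.}) Let
$(A_i,\theta_i)$, $1\le i\le4$, be very general polarized abelian
varieties of type $(1,\dots,1,d)$, with $d\gg0$, and of dimensions
\[
d_1=n-1,\qquad d_2=e-2a,\qquad d_3=2,\qquad d_4=2a-2 .
\]
If $a=1$, then $A_4$ is a point and everything with index $4$ is to be
omitted. Put
\[
W=A_2\times A_3\times A_4,\qquad Y=A_1\times W,\qquad
Y'=A_1\times A_2\times A_3 .
\]
Then $\dim W=e$ and $\operatorname{NS}(Y)=\bigoplus\Z\theta_i$. In
particular, every line bundle on $Y$ is an exterior product.

By Bauer \cite{Ba}, the Seshadri constant of $\theta_i$ is at least
$\frac14(2\,d_i!\,d)^{1/d_i}$. We take $d$ so large that it exceeds
$4N^2(d_i+1)$. By Kawamata--Viehweg vanishing on a blow-up, every ample
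line bundle on $A_i$ then separates $1$-jets at any $4N^2$ points. The
same follows for ample line bundles on products of the $A_i$.

\smallskip\noindent (2) (\textit{The group.}) Define linear forms
\[
\chi'(x)=u(x_1-x_3)+(u+1)(x_2-x_3),\qquad \chi''(x)=ux_4-x_2+x_3,
\]
and write $\chi=v\chi'+eu^2\chi''=\sum c_ix_i$. In a symplectic basis
$\xi_1,\eta_1,\xi_2,\dots$ of $H_1(A_i,\Z)$ with
$\theta_i(\xi_1,\eta_1)=1$, put $p_i=\xi_1$ and $q_i=c_i\eta_1+\xi_2$.
Thus $\theta_i(p_i,q_i)=c_i$. The points $p=(p_i/N)_i$ and $q=(q_i/N)_i$
generate a subgroup $G\cong(\Z/N)^2$ of $Y$, which acts freely on each
$A_i$ by translation. Let
\[
\Gamma=G\quad\text{if } a=1,\qquad
\Gamma=G\rtimes\{\pm1\}\quad\text{if } a=2 .
\]
If $a=2$, then $N$ is odd, so every element of $\Gamma\setminus G$ is
conjugate to $-1$. On any product of the $A_i$, stabilizers have order at
most $2$, and only finitely many points have a nontrivial one.

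\smallskip\noindent (3) (\textit{Linearizations.}) A $\Gamma$-invariant
line bundle $M$ on a connected projective $\Gamma$-variety has a class
$o(M)\in H^2(\Gamma,\C^*)$, which vanishes exactly when $M$ is
linearizable. This class is additive and compatible with equivariant
pullback. The group $H^2(\Gamma,\C^*)$ injects into $H^2(G,\C^*)$. For
$a=2$, this is because the Sylow $2$-subgroup of $\Gamma$ is cyclic and
the other Sylow subgroups lie in $G$. Finally $H^2(G,\C^*)\cong\Z/N$, by
taking the commutator of lifts of $p$ and $q$.

Fix symmetric line bundles $\lambda_i$ of class $N\theta_i$ on $A_i$. They
are $\Gamma$-invariant. Conversely, let $M$ be $\Gamma$-invariant on $Y$.
Invariance under $p$ forces $M\equiv\sum x_i\lambda_i$ with $x_i\in\Z$.
The commutator pairing of $M$ is $\exp(-2\pi i\,c_1(M)(\cdot,\cdot))$
\cite[\S6.3]{BL}. So, with a suitable sign convention,
\[
o(M)=\chi(x)\bmod N .
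\]

\smallskip\noindent (4) (\textit{The line bundles.}) Put
\[
\Theta=u\lambda_1,\qquad D=(u+1)\lambda_2+\lambda_3+\lambda_4,\qquad
H_0=\lambda_1+\lambda_2+\lambda_3,\qquad \cF=D-\Theta .
\]
Then $o(\Theta)=o(D)=N/e$ and $o(H_0)=o(\cF)=0$.

Let $\Gamma$ act projectively on $\C^e=\C[\Z/e]$ as follows: $p$ acts by
$\operatorname{diag}(\zeta^j)$, $q$ acts by the shift $j\mapsto j+1$, and
$-1$ acts by $j\mapsto-j$. For a suitable primitive $e$th root of unity
$\zeta$, the class of this action is $-N/e$. This makes $\C^e\otimes\Theta$
on $A_1$, $\C^e\otimes D$ on $W$, and $\cF$ on $Y$ into compatibly
linearized bundles.

By (1) and averaging, the invariant sections of the first two bundles have
arbitrary $1$-jets at any two points lying in distinct free orbits. At a
point with nontrivial stabilizer, their values fill an eigenspace of an
involution. Its dimension is $(e\pm1)/2\ge n+1$.
\end{nar}

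Choose a general invariant section $g=(g_1,\dots,g_e)$ of
$\C^e\otimes\Theta$. It vanishes nowhere, by (4) and because $e>d_1$. Then
choose a general invariant section $f=(f_1,\dots,f_e)$ of $\C^e\otimes D$,
and define
\[
\tX=\left\{\operatorname{rank}
\begin{pmatrix}f_1&\cdots&f_e\\ g_1&\cdots&g_e\end{pmatrix}\le1\right\}
\subset Y,\qquad Z=\{f=0\}\subset W .
\]
Thus $\tX$ is the zero scheme of the image of $f$ in the bundle
$\mathcal E=(\C^e\otimes D)/(\cF\cdot g)$, which has rank $e-1$.

\begin{lemma}\label{lem:smooth}
The scheme $Z$ is finite, reduced and nonempty, and $\tX$ is smooth of
pure dimension $n$. The group $\Gamma$ acts freely on both, and the
projection $\tX\to Y'$ is a closed embedding.
\end{lemma}

\begin{proof}
Let $w\in W$ have nontrivial stabilizer. The value $f(w)$ is general in a
space of dimension $\ge n+1$, while the lines $\C g(x)$ sweep out a cone of
dimension $\le n$. So $w\notin Z$, and $\tX$ has no point over $w$. Away
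from these finitely many $w$, invariant sections generate $\C^e\otimes D$
and $\mathcal E$, and Bertini's theorem applies. Since $D$ is ample, $Z$ is
nonempty, and so is $\tX\supset A_1\times Z$.

The last assertion concerns only $a=2$. If $w'\in A_2\times A_3$ has
nontrivial stabilizer, then $\tX$ misses $A_1\times\{w'\}\times A_4$, whose
dimension is $n+1<e-1$. For the other $w'$, a subscheme of length two in
$\{x\}\times\{w'\}\times A_4$ imposes $2(e-1)$ independent conditions on
$f$, by \ref{nar:data}(4). Such subschemes form a family of dimension
$n+e+1<2(e-1)$. So none of them lies in $\tX$.
\end{proof}

\begin{nar}\label{nar:X}
Put $X=\tX/\Gamma$. We will see in Lemma \ref{lem:pic} that it is
connected.

\smallskip\noindent (1) By adjunction,
$K_{\tX}=\det\mathcal E=(e-1)D+\Theta=eD-\cF$. This bundle is ample.

\smallskip\noindent (2) The bundle $3H_0$ descends to a very ample bundle
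on the abelian variety $Y'/G$. The quotient of a projective space by a
linear involution is embedded by the invariant quadrics. So $6H_0$
descends to a very ample bundle $H_1$ on $Y'/\Gamma\supset X$. Put
$H=(n+3)H_1|_X$.

If $a=1$, let $P$ be trivial. If $a=2$, let $P\in\Pic^0(A_4)$ have order
$2$. It is $\Gamma$-invariant with $o(P)=0$, so it descends to a torsion
line bundle on $X$. We use the same letter for a bundle on $X$ and its
pullback to $\tX$. Put
\[
L=aK_X+bH+P,\qquad\text{so that}\qquad
L=aeD-a\cF+mH_0+P\ \text{ on }\tX .
\]
By \ref{nar:basic}(5) applied to $H_1$, the bundle $L$ on $X$ satisfies
$\mathrm N_1$.

\smallskip\noindent (3) On $\tX$ we have $f=\varepsilon g$ for a section
$\varepsilon$ of $\cF$. Near $z\in Z$, trivialize the line bundles coming
from $W$, and use $f_1,\dots,f_e$ as analytic coordinates on $W$. Then
$(x,\varepsilon)$ identifies a neighbourhood of $F_z=A_1\times\{z\}$ in
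$\tX$ with a neighbourhood of the zero section in the total space of
$\Theta^{-1}$. The map to $W$ becomes
$(x,\varepsilon)\mapsto\varepsilon g(x)$. In particular,
\[
\cF|_{\tX}=\sum_{z\in Z}F_z\qquad\text{and}\qquad F_z|_{F_z}=-\Theta .
\]
\end{nar}

The next three lemmas determine the decompositions $L=2A+B$.

\begin{lemma}\label{lem:pic}
The variety $\tX$ is connected. Every linearizable line bundle on $\tX$
has the form $M|_{\tX}+\sum b_zF_z$, with $M$ linearizable on $Y$ and
$b_z\in\Z$.
\end{lemma}

\begin{proof}
Let $Y^\circ$ be the complement of the zero section in the total space of
$\cF$. It is the join of $A_1\subset\P H^0(\Theta)$ and
$W\subset\P H^0(D)$, with $A_1$ and $W$ removed. The open set
$U=\tX\setminus\bigcup F_z$ is the linear section $f=\varepsilon g$ of
$Y^\circ$.

For a general pair $(f,g)$, not required to be invariant, the pair
$(Y^\circ,U)$ is $n$-connected. This is the Lefschetz theorem for general
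linear sections of a smooth quasi-projective variety
\cite[Part II, \S1.2]{GM}. Now consider all pairs $(f,g)$ such that $g$
vanishes nowhere and $Z$ and $\tX$ are smooth of the expected dimensions.
They form a connected open set, over which $(\tX,\bigcup F_z)$ is a
topologically locally trivial family. So the conclusion also holds for our
pair. Thus $\tX$ is connected, and $H^i(Y^\circ,\Z)=H^i(U,\Z)$ for $i\le2$.

The class $c_1(\cF)$ is a nondegenerate alternating form, so cup product
with it is injective on $H^0(Y)$ and on $H^1(Y)$. The Gysin sequence of
$Y^\circ\to Y$ then gives, with integer coefficients,
\[
H^1(U)=H^1(Y)\qquad\text{and}\qquad H^2(U)=H^2(Y)/\Z c_1(\cF).
\]
From the exact sequence
\[
0\to H^1(\tX)\to H^1(U)\to\bigoplus_z\Z F_z\to H^2(\tX)\to H^2(U)
\]
we get $H^1(\tX)=H^1(Y)$ and
$H^2(\tX)=(H^2(Y)\oplus\bigoplus\Z F_z)/\Z(c_1(\cF)-\sum F_z)$. These are
isomorphisms of Hodge structures, so
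\[
\Pic\tX=\Big(\Pic Y\oplus\bigoplus\Z F_z\Big)\Big/\Z\Big(\cF-\sum F_z\Big).
\]

Suppose that $M|_{\tX}+\sum b_zF_z$ is linearizable, and let
$\gamma\in\Gamma$. Then $\gamma^*M-M$ is a multiple of $\cF$. It is also
numerically trivial, hence zero. So $M$ is invariant, and the divisor
$\sum b_zF_z$ is invariant as well. An invariant divisor is linearizable,
and therefore $o(M)=0$.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $M\equiv\alpha H_0$ on $Y$, with $|\alpha|<u$. Every section of
$M|_{\tX}+\sum b_zF_z$, viewed as a rational section of $M|_{\tX}$, is
regular and extends to a section of $M$ on $Y$.
\end{lemma}

\begin{proof}
The restriction of $M|_{\tX}+\sum b_zF_z$ to $F_z$ has class
$(\alpha-b_zu)\lambda_1$. This has no sections if $b_z>0$, so the poles
can be removed one at a time.

The ideal sheaf of $\tX$ in $Y$ is resolved by the Eagon--Northcott
complex. Its $l$th term, for $1\le l\le e-1$, is a sum of bundles
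$-i\Theta-jD$ with $i,j\ge1$ and $i+j=l+1$. The bundle $M-i\Theta-jD$ is
anti-ample on $A_1$ and on $A_2$. By the K\"unneth formula it has no
cohomology in degrees less than $d_1+d_2$, and $d_1+d_2>e-1$. Hence
$H^1(\mathcal I_{\tX}\otimes M)=0$.
\end{proof}

\begin{lemma}\label{lem:dec}
Suppose that $L=2A+B$ on $X$, where $A$ and $B$ have nonzero sections.
Then on $\tX$ we have $A=M|_{\tX}+\sum b_zF_z$, with $M\equiv\alpha H_0$
and $|\alpha|<u$.
\end{lemma}

\begin{proof}
Write $A$ as in Lemma \ref{lem:pic}, and let
\[
M\equiv\sum x_i\lambda_i=\alpha H_0+\beta D+\gamma\Theta+\delta\lambda_4,
\]
with $\alpha,\beta,\gamma,\delta$ rational. Then $x_2-x_3=u\beta$ and
$\chi'(x)=u^2(\beta+\gamma)$. If $a=2$, also $\chi''(x)=u\delta$. Since
$o(M)=0$, the integer $\chi'(x)$ is divisible by $eu^2$. Reducing modulo
$u$ shows that $u$ divides $x_2-x_3$. It follows that all four
coefficients are integers, that $e\mid\beta+\gamma$, and that
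$v\mid\delta$. Replacing $M$ by $M+\gamma\cF$ and adjusting the $b_z$, we
may assume that
\[
M\equiv\alpha H_0+\beta D+\delta\lambda_4,\qquad e\mid\beta,\quad v\mid\delta .
\]
Then $B=M'|_{\tX}+\sum b_z'F_z$ with $M'=aeD+mH_0+P-2M$. The corresponding
coefficients of $M'$ are $(m-2\alpha,\ ae-2\beta,\ -2\delta)$.

Write $D=D_2+D_3+D_4$ with $D_i$ coming from $A_i$. Modulo the $F_z$, we
have $\lambda_1\equiv D/u$ on $\tX$. So $A\equiv\sum y_iD_i$ modulo the
$F_z$, where
\[
y_2=\beta+\frac\alpha u+\frac\alpha{u+1},\qquad
y_3=\beta+\frac\alpha u+\alpha,\qquad
y_4=\beta+\frac\alpha u+\delta .
\]
The class of $\tX$ is $c_{e-1}(\mathcal E)=\sum_i\Theta^iD^{e-1-i}$, so its
pushforward to $W$ is a positive multiple of $D^{e-n}$. Intersect $A$ with
the following products of nef classes, omitting the last one if $a=1$:
\[
D_3^2D_4^{d_4}D^{n-3-d_4},\qquad D_4^{d_4}D^{n-1-d_4},\qquad D_3^2D^{n-3}.
\]
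They have degree zero on every $F_z$. Since $A$ is effective, we obtain
\[
y_2\ge0,\qquad d_2y_2+2y_3\ge0,\qquad d_2y_2+2y_4\ge0 .
\]
The same inequalities hold for $B$, and the coordinates $y_i$ of $L=2A+B$
lie in $[0,ae+2m]$. So the $y_i$ are bounded in terms of $n$ and $b$
alone. As $y_3-y_2=\alpha u/(u+1)$, the same is true of $\alpha$, and then
of $\beta$ and $\delta$.

Since $u$ is large, we get $|\alpha|<u$, $|m-2\alpha|<u$ and $\delta=0$.
The inequality $y_2\ge0$, for $A$ and for $B$, gives $0\le\beta\le ae/2$.
As $e\mid\beta$, either $\beta=0$, as claimed, or $a=2$ and $\beta=e$.

In the second case $M'\equiv(m-2\alpha)H_0$. The bundle $(M-eD)|_{A_4}$ is
numerically trivial and symmetric, so its double is trivial. Hence
$M'|_{A_4}=P$ is a nontrivial element of $\Pic^0(A_4)$, and
$H^0(Y,M')=0$. By Lemma \ref{lem:sections}, $B$ has no nonzero section,
which is a contradiction.
\end{proof}

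\noindent{\bf Proof of Theorem \ref{thm:fail}.}
We show that quadrics of rank $\le3$ do not span $I(X,L)_2$. Consider the
second fundamental form
\[
\II\colon I(X,L)_2\to H^0(X,S^2\Omega_X\otimes L^{\otimes2}),\qquad
\sum c_{ij}\ell_i\ell_j\mapsto\sum c_{ij}\,d\ell_i\,d\ell_j ,
\]
computed in local trivializations of $L$. A symmetric section of
$\mathcal I_\Delta\otimes L\boxtimes L$ vanishes doubly along $\Delta$. Up
to the factor $-2$, the map $\II$ is reduction modulo
$\mathcal I_\Delta^3$.

Fix $z\in Z$, and put $\Lambda=L|_{F_z}=(au+m)\lambda_1$. In the model of
\ref{nar:X}(3), take the coefficient of $d\varepsilon^2$ along $F_z$. This
defines a map
\[
\rho\colon H^0(\tX,S^2\Omega_{\tX}\otimes L^{\otimes2})\longrightarrow
T:=H^0(A_1,2\Theta+2\Lambda).
\]
Put $J=\sum_{i\le j}g_ig_j\,H^0(A_1,2\Lambda)\subset T$. The theorem
follows from the next three steps.

\medskip\noindent{\bf Step 1.} \textit{If $Q\in I(X,L)_2$ has rank $\le3$,
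then $\rho(\II(Q))\in J$.}

A nonzero such $Q$ has the form $\ell_1\ell_3-\ell_2^2$. Remove the common
part of the divisors of $\ell_1$ and $\ell_3$ on $X$. What remains of each
is divisible by $2$. So, as is well known (cf.\ \cite{P2}), we have
\[
L=2A+B,\qquad \ell_1=s^2h,\quad \ell_2=sth,\quad \ell_3=t^2h,
\]
where $h\in H^0(B)$, and $s,t\in H^0(A)$ do not vanish on a common
divisor. Then $\II(Q)=-h^2(s\,dt-t\,ds)^2$.

By Lemmas \ref{lem:dec} and \ref{lem:sections}, near $F_z$ we have
$s=\varepsilon^{-\mu}s'$ and $t=\varepsilon^{-\mu}t'$, where
$\mu=-b_z\ge0$ and $s',t'\in H^0(Y,M)$. Expand $s'$ and $t'$ in the
coordinates $f_i$, and substitute $f_i=\varepsilon g_i$. This gives
$s'=\sum\varepsilon^js_j$ and $t'=\sum\varepsilon^jt_j$. Here $s_j$ and
$t_j$ are forms of degree $j$ in $g_1,\dots,g_e$, with coefficients in
$H^0(A_1,M|_{F_z})$. The coefficient of $d\varepsilon$ in $s\,dt-t\,ds$
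along $F_z$ is
\[
s_\mu t_{\mu+1}-t_\mu s_{\mu+1}.
\]
This is a combination of the $g_i$ whose coefficients are global sections
on $A_1$. Its square, multiplied by $h^2|_{F_z}$, therefore lies in $J$.

\medskip\noindent{\bf Step 2.} \textit{The map $\rho\circ\II$ is onto.}

We first treat $\II$, by the method of \cite{BEL}. Let $E$ be the
exceptional divisor of the blow-up of $X\times X$ along $\Delta$. The
bundle $H_1\boxtimes H_1-E$ is globally generated. The difference between
$L\boxtimes L-3E$ and the canonical bundle of the blow-up is
\[
(n+2)(H_1\boxtimes H_1-E)+\big(L-K_X-(n+2)H_1\big)^{\boxtimes2},
\]
which is nef and big. Kawamata--Viehweg vanishing gives
$H^1(\mathcal I_\Delta^3\otimes L\boxtimes L)=0$. The exchange of factors
acts trivially on $\mathcal I_\Delta^2/\mathcal I_\Delta^3$, so $\II$ is
onto.

It remains to see that $\rho$ maps the $\Gamma$-invariant sections onto
$T$. Choose $\tau\in H^0(W,D)$ with $\tau(z)=1$. For
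$\sigma\in H^0(A_1,\Theta)$, the product $\varepsilon\sigma$ is a section
of $D$ on $\tX$. The twisted form
\[
\omega_\sigma=\tau\,d(\varepsilon\sigma)-\varepsilon\sigma\,d\tau
\in H^0(\tX,\Omega_{\tX}\otimes D^{\otimes2})
\]
equals $\sigma\,d\varepsilon$ along $F_z$. The bundle
\[
2L-4D-2\Lambda=(2a(e-1)-4)D+2m(\lambda_2+\lambda_3)
\]
comes from an ample bundle on $W$. By \ref{nar:data}(1), it has a section
$\psi$ with $\psi(z)=1$ which vanishes on the rest of the orbit $\Gamma z$.

Let $\sigma,\sigma'\in H^0(A_1,\Theta)$ and $\varphi\in H^0(A_1,2\Lambda)$.
The sum of the $\Gamma$-translates of
$\omega_\sigma\omega_{\sigma'}\varphi\psi$ is invariant, and $\rho$ maps it
to $\sigma\sigma'\varphi$. These products span $T$, because $\lambda_1$ is
an $N$th power of an ample bundle with $N\ge3$, and so is normally
generated \cite[\S7.3]{BL}.

\medskip\noindent{\bf Step 3.} \textit{$J\ne T$.}

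We have $h^0(j\lambda_1)=j^{n-1}h^0(\lambda_1)$ for $j\ge1$. Hence
\[
\frac{\dim J}{\dim T}\le\binom{e+1}2
\left(\frac{au+m}{(a+1)u+m}\right)^{n-1}.
\]
For large $u$, this is less than $1$ provided that
$\binom{e+1}2<(1+1/a)^{n-1}$. For $a=1$ the condition reads
$\binom{n+1}2<2^{n-1}$, which holds for $n\ge5$. For $a=2$ it reads
$(n+2)(2n+3)<(3/2)^{n-1}$, which holds for $n\ge18$.

There remains the case $a=1$, $n=e=4$. Pull back the resolution of the
square of the irrelevant ideal by $g\colon A_1\to\P^3$. This gives an exact
sequence
\[
0\to\cO(-5\Theta)^{4}\to\cO(-4\Theta)^{15}\to\cO(-3\Theta)^{20}
\to\cO(-2\Theta)^{10}\to\cO_{A_1}\to0 .
\]
Twist it by $2\Theta+2\Lambda=(4u+2m)\lambda_1$. The last four terms become
sums of ample line bundles, so they have no higher cohomology. Therefore
\[
T/J\cong H^3\big(A_1,(2m-u)\lambda_1\big)^{\oplus4},
\]
which is nonzero for $u>2m$. \qed

\section{Further discussions and open problems}\label{sec:open}

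\noindent Theorems \ref{thm:main} and \ref{thm:fail} determine the bounds
of the form $aK+bH$ and $aK+bH+P$ that hold in all dimensions. In a fixed
dimension, two questions are left unanswered.\\

\noindent\textsf{Threefolds of general type.} Property $\QR(3)$ for
$K+(n+2)H+P$ always holds when $n\le2$, and it can fail in every dimension
$n\ge4$. We have not settled dimension three completely. By Theorem
\ref{thm:crit}, a counterexample would carry a nonzero section of
$S^2\Omega_X(-1)$.

\begin{problem}
Does $K+5H+P$ satisfy property $\QR(3)$ on every smooth threefold of
general type?
\end{problem}

\noindent\textsf{Nef twists of double adjoint bundles.} By Corollary
\ref{cor:three}, the bundle $2K+(2n+2)H+P$ satisfies $\QR(3)$ when
$n\le3$. The bound $18$ in Theorem \ref{thm:fail}(2) comes from the crude
dimension count in Step~3, and we do not claim that it is optimal.

\begin{problem}
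Find the least $n$ for which $2K+(2n+2)H+P$ can fail to satisfy property
$\QR(3)$, with $(X,H)\neq(\P^n,\cO(1))$. It lies between $4$ and $18$.
\end{problem}

\end{document}
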